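\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Two Local Decision Rules Suffice for One-Bit\\ Distributed Detection with Training Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsitsiklis showed that a large sensor network deciding between two known distributions loses nothing in error exponent when all sensors use the same quantizer. He, Zhou and Tan asked what remains of this theorem when the distributions are unknown and the fusion center sees only quantized test and training samples. We answer this question in the setting of Tsitsiklis, where each sensor may use any rule with $L$ output levels. The number of distinct rules needed for the optimal exponent is bounded independently of the source if and only if $L=2$. For one-bit sensors, two likelihood-ratio threshold rules are optimal on every alphabet, finite or not, for every amount of training data and every type-I exponent. We give the optimal exponent in single-letter form. Identical sensors need at most twice as many samples, and this factor is sharp. On finite alphabets, feedback and a stopping rule allow the two rules to be learned at no first-order cost. For $L\ge3$ and fully supported distributions on a finite alphabet, threshold rules remain optimal, but no fixed number of them is enough.
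\end{abstract}

\section{Introduction}

In distributed detection~\cite{tenney,tsi88}, sensors quantize their observations and a fusion center decides between hypotheses from their messages. Every sensor could use its own quantizer, so the design problem grows with the network. For known distributions, a theorem of Tsitsiklis~\cite{tsi88} removes this difficulty. With two hypotheses, one rule shared by all sensors attains the optimal error exponent, whatever the observation alphabet.

He, Zhou and Tan~\cite{hzt} replaced the known distributions by quantized training sequences, following Gutman~\cite{gutman}. They found the exponent of a given finite list of rules used in given proportions. Their aim was a theorem like that of Tsitsiklis. They obtained one in the limit where the ratio $\alpha$ of training length to test length is infinite, and they left finite $\alpha$ as a conjecture.

The obstacle is that different rules interact when the distributions are unknown. The fusion center must exclude every distribution that could have produced both the test sequence and a training sequence. The statistics seen through one rule restrict those that can be seen through another. Many rules together may therefore exclude a distribution that no few of them exclude. We determine when this happens if all $L$-level rules are available.

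\subsection{Main Contributions}

First, for one-bit sensors we prove that two threshold rules attain the optimal exponent on every measurable alphabet (Theorem~\ref{thm:two}). The competing designs may give each sensor a different randomized rule. The reason is a consistency property of one-bit rules (Lemma~\ref{lem:glue}). If each rule separately can be fooled by some distribution, then one distribution fools all of them at the same cost. We derive this from the separation theorem for submodular functions.

Second, we find the exact price of identical one-bit sensors (Corollary~\ref{cor:one}). It is at most a factor of two in sample size, and no smaller factor is valid.

Third, we remove the dependence of the design on the unknown distributions. A sequential scheme with feedback learns two rules and matches, to first order, every adaptive one-bit scheme, including those designed for the true distributions (Theorem~\ref{thm:learn}).

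Finally, we treat $L\ge3$. Threshold rules remain optimal (Theorem~\ref{thm:thr}), but for every $r$ there is a source on $2r+L$ letters for which $r$ rules are strictly suboptimal (Theorem~\ref{thm:many}).

\subsection{Related Works}

Classification from training sequences goes back to Ziv~\cite{ziv} and Gutman~\cite{gutman}. Second-order refinements appear in~\cite{ztm,hrk}, and a sequential version in~\cite{htk}. The samples in these papers are not quantized. The closest work to ours is~\cite{hzt}. We use its model, a form of its test, and, in Section~\ref{sec:multi}, its formula for the exponent of a fixed design.

For known distributions, Tsitsiklis~\cite{tsi93} proved that likelihood-ratio quantizers are extremal. Kazemi, Pensia and Jog~\cite{kpj} showed that identical channels are within a constant factor of sequentially interactive ones in sample complexity. Nguyen, Wainwright and Jordan~\cite{nwj} found that a single quantizer can be suboptimal in sequential detection. The scheme in Theorem~\ref{thm:learn} follows the explore-then-verify pattern of Chernoff~\cite{chernoff} and of Wang and Mei~\cite{wm}. Its new feature is that two rules suffice for the verification.

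Submodular set functions entered robust testing through Huber and Strassen~\cite{hs}; see~\cite{vbp} for robust decentralized detection. Our combinatorial tool is Frank's separation theorem~\cite{frank}, a form of Edmonds' polymatroid intersection theorem~\cite{edmonds}. The exchange of a design with a least favorable distribution, used in Theorem~\ref{thm:thr}, is a familiar step for convex composite hypotheses; see, e.g.,~\cite{bds}.

\subsection{Paper Outline}

Section~\ref{sec:one} describes the model and solves the one-bit problem. Section~\ref{sec:learn} concerns learning the rules, and Section~\ref{sec:multi} concerns sensors with more levels. Section~\ref{sec:concl} lists open problems. All proofs are in the appendices.

\subsection{Notation}

Logarithms are natural and $[k]=\{1,\dots,k\}$. We write $D$ for relative entropy and $d(q\|p)$ for its binary version, with $0\cdot\infty=0$. An $L$-level \emph{rule} is a Markov kernel $W$ from $\calX$ to $[L]$, and $PW$ is its output law under $P$. A one-bit rule is identified with a measurable function $\varphi:\calX\to[0,1]$, and $P\varphi=\int\varphi\,dP$. A set $A$ stands for its indicator rule. A Bernoulli law is identified with its mean.

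\section{Distributed Detection with One-Bit Sensors}\label{sec:one}

\subsection{Problem Formulation}

Let $\calX$ be a measurable space and fix $\alpha>0$. There are three independent i.i.d.\ sequences. Two are training sequences of length $N=\lceil\alpha n\rceil$, with laws $P_1$ and $P_2$. The third is a test sequence of length $n$, whose law is $P_\nu$ under hypothesis $\rmH_\nu$. Each sample is held by one sensor.

A \emph{design} assigns an $L$-level rule to each of the $n+2N$ sensors. The fusion center applies a possibly randomized test to their messages. Let $\beta_\nu(P_1,P_2)$ be its error probability under $\rmH_\nu$. As in~\cite{gutman,hzt}, we fix $\lambda>0$ and require
\begin{equation}\label{eq:univ}
\beta_1(\tilde P_1,\tilde P_2)\le e^{-n\lambda}\quad\text{for all distributions }\tilde P_1,\tilde P_2 .
\end{equation}
For a target pair $(P_1,P_2)$, let $E_n(\lambda)$ be the supremum of $-\frac1n\log\beta_2(P_1,P_2)$ over all designs and tests that satisfy~\eqref{eq:univ}. Let $E_{n,r}(\lambda)$ be the same supremum over designs with at most $r$ distinct rules.

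Except in Section~\ref{sec:learn}, we assume that $P_1$ and $P_2$ are not mutually singular, so that $\omega:=\int\min\{dP_1,dP_2\}>0$. In this section $L=2$.

\subsection{Definitions}

For $s>0$ and distributions $S,R$ on a finite set, let
\begin{equation}\label{eq:Delta}
\Delta_s(S\|R):=\min_Q\big\{D(Q\|R)+sD(Q\|S)\big\}
=-(1+s)\log\sum_z S(z)^{\frac{s}{1+s}}R(z)^{\frac1{1+s}} .
\end{equation}
This is the R\'enyi divergence of order $s/(1+s)$~\cite{veh}. The first expression shows that it is jointly convex. For Bernoulli laws we also define $\Delta_0(p\|q):=d(q\|p)$.

Let $\ell=dP_1/d(P_1+P_2)$. The \emph{threshold sets} are the sets $\{\ell>t\}$ and $\{\ell\ge t\}$ for $t\in\mathbb R$, and $\calT$ denotes their family. For $s\ge0$, a set $A$ and $a,b\in[0,1]$, define
\begin{align}
\psi_s(A;a,b)&:=\inf_{0<p<1}\big\{a\,\Delta_s(p\|P_2(A))+\alpha b\,\Delta_s(p\|P_1(A))\big\},\label{eq:psi}\\
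\Psi_s&:=\sup_{A_1,A_2\in\calT}\ \sup_{a,b\in[0,1]}\big\{\psi_s(A_1;a,b)+\psi_s(A_2;1-a,1-b)\big\}.\label{eq:Psi}
\end{align}
By convexity and lower semicontinuity, the infimum in~\eqref{eq:psi} equals the minimum over $p\in[0,1]$. Taking $p=1/2$, and then $p=P_0(A)$ with $dP_0=\min\{dP_1,dP_2\}/\omega$, gives
\begin{equation}\label{eq:bound}
\Psi_s\le(1+\alpha)\min\{s\log2,\ \log(1/\omega)\},\qquad s>0 .
\end{equation}

\subsection{Main Results}

\begin{theorem}\label{thm:two}
Let $L=2$. For every alphabet $\calX$, every target pair and all $\alpha,\lambda>0$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}E_n(\lambda)=\lim_{n\to\infty}E_{n,2}(\lambda)=E^*(\lambda):=\sup_{s>0}\{\Psi_s-s\lambda\}.
\end{equation}
The exponent is attained by two threshold rules $A_1,A_2\in\calT$, used in proportions that do not depend on $n$.
\end{theorem}

The proof is in Appendix~\ref{app:two}. We make three remarks.

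First, the optimal test is simple. Put $(a_1,a_2)=(a,1-a)$ and $(b_1,b_2)=(b,1-b)$. Rule $A_k$ is used by $n_k=\lfloor a_kn\rfloor$ test sensors and by $N_k=\lfloor\alpha b_kn\rfloor$ sensors of the first training sequence. All other sensors use $A_1$ and are ignored. Let $T_k$ and $T_k'$ be the fractions of ones in the two groups that use $A_k$, and set
\begin{equation}\label{eq:stat}
J:=\sum_{k=1}^2\min_{p\in[0,1]}\big\{n_k\,d(T_k\|p)+N_k\,d(T_k'\|p)\big\}.
\end{equation}
The test declares $\rmH_2$ if and only if $J>n\lambda+4\log(n+N+1)$. It adds two Gutman statistics and ignores any relation between the two rules.

Second, the converse rests on the following lemma, proved in Appendix~\ref{app:glue}. It says that relations between one-bit rules cannot raise the exponent above $E^*(\lambda)$.

\begin{lemma}\label{lem:glue}
For every $s\ge0$ there are $u,v\ge0$ with $u+\alpha v=\Psi_s$ and the following property. For any one-bit rules $\varphi_1,\dots,\varphi_k$, the closure of $\{(P\varphi_1,\dots,P\varphi_k):P\text{ a distribution on }\calX\}$ contains a vector $z$ with
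\begin{equation}\label{eq:glue}
\Delta_s(z_i\|P_2\varphi_i)\le u,\qquad \Delta_s(z_i\|P_1\varphi_i)\le v\qquad\text{for all }i .
\end{equation}
If $\calX$ is finite, a single distribution $P$ satisfies~\eqref{eq:glue}, with $z_i=P\varphi_i$, for all rules at once.
\end{lemma}

Third, the number two has a geometric origin. Each rule is compatible with an interval of values of $u$. A family of compact intervals has a common point as soon as every two of them meet.

\subsection{When Is One Rule Enough?}

Let $\psi_s^*:=\sup_{A\in\calT}\psi_s(A;1,1)$ and $E^{(1)}(\lambda):=\sup_{s>0}\{\psi_s^*-s\lambda\}$.

\begin{corollary}\label{cor:one}
For $L=2$ we have $\lim_nE_{n,1}(\lambda)=E^{(1)}(\lambda)$ and
\begin{equation}\label{eq:factor}
E^*(\lambda)\le2E^{(1)}(\lambda/2).
\end{equation}
For every $\alpha>0$ and $c>0$, the pair
\begin{equation}\label{eq:example}
P_1=(0,\ e^{-c/\alpha},\ 1-e^{-c/\alpha}),\qquad P_2=(1-e^{-c},\ e^{-c},\ 0)
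\end{equation}
satisfies $E^{(1)}(\lambda)\to c$ and $E^*(\lambda)\to2c$ as $\lambda\downarrow0$.
\end{corollary}

Inequality~\eqref{eq:factor} says that identical sensors with twice as many samples match both error probabilities of any design on the exponential scale. By~\eqref{eq:example}, no smaller factor does so. In that example, one rule is best given mostly to test sensors and the other mostly to training sensors, but each must be used on both sequences.

Formula~\eqref{eq:Psi} also tells us when nothing is lost. Regard $\psi_s^*$ as a function of $\alpha$. Then $\Psi_s$ is its least concave majorant. When $E^*(\lambda)>0$, one rule is therefore optimal exactly when the function touches this majorant at $\alpha$, for some $s$ attaining~\eqref{eq:main}.

\subsection{Connections to Known Distributions}

Taking $p=P_1(A)$ in~\eqref{eq:psi} gives $\Psi_s\le\sup_{A\in\calT}\Delta_s(P_1(A)\|P_2(A))$. As $\alpha\to\infty$, $\psi_s^*$ increases to the same quantity. Hence $E^*(\lambda)$ and $E^{(1)}(\lambda)$ both tend to the Hoeffding exponent of the best single rule for known distributions, in agreement with~\cite{tsi88} and~\cite[Sec.~II-D]{hzt}. The second rule is needed only because the training data are limited.

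\section{Learning the Two Rules}\label{sec:learn}

The test~\eqref{eq:stat} satisfies~\eqref{eq:univ} for all distributions. However, as in~\cite{hzt}, the best design depends on the target pair. Feedback and a stopping rule remove this dependence.

Let $\calX$ be finite. In round $m$, one test sensor reports, together with $\lceil\alpha m\rceil-\lceil\alpha(m-1)\rceil$ sensors of each training sequence. Each one-bit rule may depend on all earlier messages. A \emph{scheme} stops after a random number $\tau$ of rounds and outputs a hypothesis. It is \emph{$\delta$-correct} if, for every pair of distributions and each hypothesis, it stops with the wrong output with probability at most $\delta$.

Let $I_2:=\Psi_0$, and let $I_1$ be the same quantity with $P_1$ and $P_2$ exchanged. Both are positive when $P_1\ne P_2$.

\begin{theorem}\label{thm:learn}
Let $P_1\ne P_2$ and $\nu\in\{1,2\}$. Every $\delta$-correct scheme satisfies
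\begin{equation}\label{eq:seqlb}
\E_\nu[\tau]\ge\frac{(1-\delta)\log(1/\delta)-\log2}{I_\nu}-\frac1\alpha .
\end{equation}
There are $\delta$-correct schemes, depending only on $\calX$, $\alpha$ and $\delta$, such that for all $P_1\ne P_2$ and both $\nu$,
\[
\lim_{\delta\to0}\frac{\E_\nu[\tau]}{\log(1/\delta)}=\frac1{I_\nu}.
\]
With probability tending to one, all but $O(\sqrt{\log(1/\delta)})$ of their sensors use one of two rules.
\end{theorem}

The proof is in Appendix~\ref{app:learn}.

\section{Sensors with Three or More Levels}\label{sec:multi}

In this section $\calX$ is finite and $P_1,P_2$ have full support. Sort the letters so that $P_1/P_2$ is nonincreasing. An \emph{interval rule} partitions the sorted letters into at most $L$ intervals. It is thus a likelihood-ratio threshold rule.

For distributions $a,b$ on the interval rules, let $f(a,b,\lambda)$ be the minimum of
\[
\sum_W a_WD(Q_W\|P_2W)+\alpha b_WD(\tilde Q_W\|P_1W)
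\]
over all $(Q_W,\tilde Q_W)_W$ and $P$ with $\sum_Wa_WD(Q_W\|PW)+\alpha b_WD(\tilde Q_W\|PW)\le\lambda$. By~\cite[Thm.~1]{hzt}, using the rules in proportions $a$ on the test sequence and $b$ on the training sequences achieves an exponent of at least $f(a,b,\lambda)$. (The formula there has further nonnegative terms for the second training sequence, in both the objective and the constraint. Dropping them cannot increase the minimum.) Define
\begin{equation}\label{eq:PsiL}
\Psi^{(L)}_s:=\max_{a,b}\min_P\sum_Wa_W\Delta_s(PW\|P_2W)+\alpha b_W\Delta_s(PW\|P_1W).
\end{equation}

\begin{theorem}\label{thm:thr}
For every $L\ge2$, $\lim_nE_n(\lambda)=\sup_{s>0}\{\Psi_s^{(L)}-s\lambda\}$. This exponent is attained by a design that uses only interval rules.
\end{theorem}

So optimal rules have the same form as for known distributions. Their number, however, cannot be bounded.

\begin{theorem}\label{thm:many}
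For every $L\ge3$, $\alpha>0$ and $r\ge1$, there are distributions $P_1,P_2$ with full support on $2r+L$ letters, and $\lambda_0>0$, such that
\[
\limsup_{n\to\infty}E_{n,r}(\lambda)<\lim_{n\to\infty}E_n(\lambda)\qquad\text{for all }\lambda\in(0,\lambda_0).
\]
This remains true if only the test sensors are limited to $r$ rules.
\end{theorem}

The proofs are in Appendices~\ref{app:thr} and~\ref{app:many}. A three-level rule has two thresholds, so distinct rules can share one. In our construction, test rules and training rules share thresholds along a long alternating chain. The optimal design needs every link of the chain. One-bit threshold rules cannot form such a chain.

\section{Conclusion and Future Work}\label{sec:concl}

With training data in place of known distributions, the theorem of Tsitsiklis survives for one-bit sensors, with two rules in place of one. For every larger message alphabet, no bound on the number of rules is possible.

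We leave three questions open. The first is whether, for $L\ge3$, a number of rules depending only on $\varepsilon$ achieves a fraction $1-\varepsilon$ of the optimal exponent. The second is whether a bound like Theorem~\ref{thm:two} holds for $m\ge3$ hypotheses with rejection, where one design must serve many pairs. The third is the value of feedback at fixed sample size, which Theorem~\ref{thm:two} does not address.

\appendices

\section{Proof of Lemma~\ref{lem:glue}}\label{app:glue}

Write $\Delta=\Delta_s$, $\psi=\psi_s$ and $\Psi=\Psi_s$. The function $\Delta:[0,1]^2\to[0,\infty]$ is jointly convex and lower semicontinuous. It vanishes on the diagonal and satisfies $\Delta(1-p\|1-q)=\Delta(p\|q)$. It is finite and continuous on $(0,1)\times[0,1]$, so $\Psi<\infty$.

We use Frank's separation theorem~\cite{frank}. Let $F$ and $\underline F$ be real functions on the subsets of a finite set, both zero at $\emptyset$. Suppose that $F$ is submodular, $\underline F$ is supermodular and $\underline F\le F$. Then there is an additive set function $\mu$ with $\underline F\le\mu\le F$.

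\emph{Step 1: threshold sets are extremal.}
The set of pairs $(P_1(A),P_2(A))$ with $A\in\calT$ is compact, by continuity of measures along monotone sequences. Any linear function of $(P_1\varphi,P_2\varphi)$ is maximized over $\varphi$ by the set where an affine function of $\ell$ is positive. That set is a threshold set or the complement of one. Hence every pair $(P_1\varphi,P_2\varphi)$ is a convex combination of pairs that come from threshold sets and their complements.

The quantity~\eqref{eq:psi} is convex in $(P_1(A),P_2(A))$ and is unchanged by complementing $A$. Therefore the suprema defining $\Psi$ and $\psi_s^*$ do not increase if arbitrary one-bit rules are allowed.

\emph{Step 2: common budgets.}
For a measurable set $A$, let $K_A$ be the set of $u\in[0,\Psi]$ for which some $p\in[0,1]$ satisfies
\[
\Delta(p\|P_2(A))\le u,\qquad\Delta(p\|P_1(A))\le(\Psi-u)/\alpha .
\]
By convexity and lower semicontinuity, $K_A$ is a compact interval. Given $A_1$ and $A_2$, consider
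\[
\max_{k=1,2}\Delta(p_k\|P_2(A_k))+\alpha\max_{k=1,2}\Delta(p_k\|P_1(A_k)).
\]
This is the maximum over $(a,b)\in[0,1]^2$ of a function that is affine in $(a,b)$ and convex in $(p_1,p_2)$. By Sion's minimax theorem~\cite{sion} and Step 1, its infimum over $(0,1)^2$ equals
\[
\max_{a,b}\{\psi(A_1;a,b)+\psi(A_2;1-a,1-b)\}\le\Psi .
\]
By lower semicontinuity, some $(p_1,p_2)\in[0,1]^2$ gives a value of at most $\Psi$. The value of $\max_k\Delta(p_k\|P_2(A_k))$ at this point belongs to $K_{A_1}\cap K_{A_2}$.

The intervals thus meet pairwise, so they have a common point $u$. Put $v=(\Psi-u)/\alpha$.

\emph{Step 3: one distribution for all sets in a finite algebra.}
Let
\[
G(q)=\max\{p:\Delta(p\|q)\le u\},\qquad H(q)=\min\{p:\Delta(p\|q)\le v\}.
\]
The sublevel sets of $\Delta$ are convex and contain the diagonal. So $G$ is concave, $H$ is convex, and $0\le H(q)\le q\le G(q)\le1$. By symmetry,
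\begin{equation}\label{eq:intervals}
\{p:\Delta(p\|q)\le u\}=[1-G(1-q),\,G(q)],\qquad\{p:\Delta(p\|q)\le v\}=[H(q),\,1-H(1-q)].
\end{equation}
Step 2 gives $H(P_1(A))\le G(P_2(A))$ for every $A$.

Fix a finite measurable partition of $\calX$ into nonempty cells. For unions $A$ of cells, set $F(A)=G(P_2(A))$ and $\underline F(A)=H(P_1(A))$, except that $F(\emptyset)=0$ and $\underline F(\calX)=1$. A concave function of a nonnegative measure is submodular, and lowering its value at $\emptyset$ preserves this. Similarly, $\underline F$ is supermodular. We have $\underline F\le F$, with both equal to $0$ at $\emptyset$ and to $1$ at $\calX$.

Frank's theorem gives an additive $\mu$ between them. It is nonnegative and has total mass one. Placing the mass of each cell at a point of that cell gives a distribution $P$ with
\[
H(P_1(A))\le P(A)\le G(P_2(A))
\]
for every union $A$ of cells. Apply this to $A$ and to its complement. By~\eqref{eq:intervals}, $\Delta(P(A)\|P_2(A))\le u$ and $\Delta(P(A)\|P_1(A))\le v$.

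\emph{Step 4: general rules.}
A rule that is constant on the cells is a convex combination of indicators of unions of cells. By convexity, $P$ satisfies~\eqref{eq:glue} for it. This proves the claim for finite $\calX$.

In general, apply this to the simple rules $\lfloor m\varphi_i\rfloor/m$ to obtain distributions $P^{(m)}$. Let $z$ be a limit point of $(P^{(m)}\varphi_i)_i$ as $m\to\infty$. The approximation is uniform and $\Delta$ is lower semicontinuous, so $z$ satisfies~\eqref{eq:glue}. \hfill$\blacksquare$

\section{Two Converse Lemmas}

The first lemma is a change of measure that requires no bound on the likelihood ratios.

\begin{lemma}\label{lem:com}
Fix constants $c,C_0,E$ and $\lambda'<\lambda$. For each $n$, let $Q,S,R$ be product distributions with at most $cn$ factors, each on a finite set. Suppose that $D(Q_i\|S_i)\le C_0$ and $D(Q_i\|R_i)\le C_0$ for all $i$, and that
\[
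D(Q\|S)\le n\lambda'+o(n),\qquad D(Q\|R)\le nE+o(n).
\]
Then randomized tests that reject with $S$-probability at most $e^{-n\lambda}$ accept with $R$-probability at least $e^{-nE-o(n)}$.
\end{lemma}

\begin{proof}
Let $Z_i=\log(Q_i/S_i)$ and $Z_i'=\log(Q_i/R_i)$. Since $t\log^2t\le1$ on $(0,1]$, their negative parts have second moments at most $1$ under $Q_i$. So their positive parts have means at most $C_0+1$.

Fix $B\ge4(C_0+1)$. The event $\{\max(Z_i,Z_i')>B\}$ has $Q_i$-probability $\delta_i\le2(C_0+1)/B\le1/2$. Let $Q_i'$ be $Q_i$ conditioned on its complement. By the Cauchy--Schwarz inequality,
\[
D(Q_i'\|S_i)\le\log\frac1{1-\delta_i}+\frac{D(Q_i\|S_i)+\sqrt{\delta_i}}{1-\delta_i}\le D(Q_i\|S_i)+O(B^{-1/2}),
\]
and likewise for $R_i$. The implied constant depends only on $C_0$. Under $Q_i'$, the variances of $Z_i$ and $Z_i'$ are at most $B^2+2$.

Let $Q'=\prod_iQ_i'$. By Chebyshev's inequality, there is $\eta=O(B^{-1/2})$ such that the event
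\[
\Omega=\{\log(Q'/S)\le n(\lambda'+\eta),\ \log(Q'/R)\le n(E+\eta)\}
\]
has $Q'$-probability tending to one. For large $B$ we have $\lambda'+\eta<\lambda$, and then $Q'(\Omega,\text{reject})\le e^{n(\lambda'+\eta-\lambda)}\to0$. Hence $R(\text{accept})\ge(1-o(1))e^{-n(E+\eta)}$. Now let $B\to\infty$.
\end{proof}

Given a design, index by $i$ the test sensors and the sensors of the first training sequence, and let $W_i$ be their rules. Let $R_i$ be their message laws under $\rmH_2$. Thus $R_i=P_2W_i$ for a test sensor and $R_i=P_1W_i$ for a training sensor.

Let $\mathcal S$ be the closure of $\{(PW_i)_i:P\text{ a distribution on }\calX\}$. It is compact and convex. Take $\tilde P_2=P_2$ in~\eqref{eq:univ}. The second training sequence then has the same law under both hypotheses and can be treated as randomization of the test. By continuity, the test declares $\rmH_2$ with probability at most $e^{-n\lambda}$ under $\prod_iS_i$, for every $(S_i)\in\mathcal S$.

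\begin{lemma}\label{lem:conv}
Let $\Phi_s\ge0$, $s>0$, satisfy the bound~\eqref{eq:bound}. Consider a class of designs with the following property. For every design in the class and every $s>0$, there are $(S_i)\in\mathcal S$ and $u,v\ge0$ with $u+\alpha v\le\Phi_s$, such that $\Delta_s(S_i\|R_i)$ is at most $u$ for test sensors and at most $v$ for training sensors. Then the limit superior of the best exponent in the class is at most $e(\lambda):=\sup_{s>0}\{\Phi_s-s\lambda\}$.
\end{lemma}

\begin{proof}
Let $C_0=(1+\alpha)\max\{\log2,\log(1/\omega)\}/\min\{1,\alpha\}$ and $\kappa=N/(\alpha n)\ge1$. Fix a design and $\lambda'\in(0,\lambda)$. Let $\mathcal K$ be the compact convex set of pairs $((S_i),(Q_i))$ such that $(S_i)\in\mathcal S$ and all $D(Q_i\|S_i)$ and $D(Q_i\|R_i)$ are at most $C_0$. On $\mathcal K$, define the convex, lower semicontinuous functions
\[
x=\frac1n\sum_iD(Q_i\|S_i),\qquad y=\frac1n\sum_iD(Q_i\|R_i).
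\]

For $s>0$, take $(S_i)$ from the hypothesis and let $Q_i$ attain~\eqref{eq:Delta}. Then
\[
D(Q_i\|R_i)+sD(Q_i\|S_i)\le\Phi_s/\min\{1,\alpha\},
\]
so~\eqref{eq:bound} places this point in $\mathcal K$. At this point,
\begin{equation}\label{eq:support}
y+sx\le u+(N/n)v\le\kappa\Phi_s\le\kappa\,(e(\lambda')+s\lambda').
\end{equation}

Consider the planar set of points that dominate $(x,y)$ for some element of $\mathcal K$. It is closed, convex and closed upward. Suppose that it does not contain $\kappa(\lambda',e(\lambda'))$. Then a line with a nonnegative normal separates the two strictly. Since $x,y\ge0$, a small increase makes both coordinates of the normal positive and keeps the separation strict. This contradicts~\eqref{eq:support}.

Hence some element of $\mathcal K$ has $x\le\kappa\lambda'$ and $y\le\kappa e(\lambda')$. Since $\kappa\to1$, Lemma~\ref{lem:com} bounds the exponent by $e(\lambda')$. The function $e$ is finite and convex on $(0,\infty)$, and hence continuous. Let $\lambda'\uparrow\lambda$.
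\end{proof}

\section{Proofs of Theorem~\ref{thm:two} and Corollary~\ref{cor:one}}\label{app:two}

\subsection{Achievability}

If $E^*(\lambda)=0$, the test that always declares $\rmH_1$ suffices. Otherwise~\eqref{eq:bound} confines nearly optimal values of $s$ to a compact subset of $(0,\infty)$. As an infimum of continuous functions, $\psi_s(A;a,b)$ is upper semicontinuous in $(s,P_1(A),P_2(A),a,b)$. By the compactness in Step 1 of Appendix~\ref{app:glue}, the suprema in~\eqref{eq:Psi} and~\eqref{eq:main} are attained. Use the test~\eqref{eq:stat} with the maximizers.

There are at most $(n+N+1)^4$ values of $(T_1,T_1',T_2,T_2')$. Under $\rmH_1$ with any $\tilde P_1$, each value has probability at most
\[
\exp\Big(-\sum_k\big[n_kd(T_k\|\tilde P_1(A_k))+N_kd(T_k'\|\tilde P_1(A_k))\big]\Big)\le e^{-J}.
\]
Therefore, for every $\theta$,
\begin{equation}\label{eq:typeI}
\Pr\{J>\theta\mid\rmH_1\}\le(n+N+1)^4e^{-\theta},
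\end{equation}
which gives~\eqref{eq:univ}.

Under $\rmH_2$, each value has probability at most $e^{-Y}$, where
\[
Y=\sum_k\big[n_kd(T_k\|P_2(A_k))+N_kd(T_k'\|P_1(A_k))\big].
\]
By~\eqref{eq:Delta},
\[
Y+sJ\ge\sum_k\min_p\big\{n_k\Delta_s(p\|P_2(A_k))+N_k\Delta_s(p\|P_1(A_k))\big\}\ge(1-o(1))\,n\Psi_s .
\]
The last step uses $n_k\ge(1-o(1))a_kn$ and $N_k\ge(1-o(1))\alpha b_kn$. Every value for which the test declares $\rmH_1$ thus has $Y\ge n(\Psi_s-s\lambda)-o(n)$. Summing over these values gives $\liminf_nE_{n,2}(\lambda)\ge E^*(\lambda)$.

\subsection{Converse}

By Lemma~\ref{lem:glue}, the class of all one-bit designs satisfies the hypothesis of Lemma~\ref{lem:conv} with $\Phi_s=\Psi_s$. Hence $\limsup_nE_n(\lambda)\le E^*(\lambda)$. \hfill$\blacksquare$

\subsection{Proof of Corollary~\ref{cor:one}}

The achievability proof with $a=b=1$ gives $\liminf_nE_{n,1}(\lambda)\ge E^{(1)}(\lambda)$.

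Conversely, let all sensors use a rule $\varphi$. The function $p\mapsto\Delta_s(p\|P_2\varphi)+\alpha\Delta_s(p\|P_1\varphi)$ has a minimizer between $P_1\varphi$ and $P_2\varphi$. This minimizer equals $P\varphi$ for a mixture $P$ of $P_1$ and $P_2$. The minimum is at most $\psi_s^*$, by Step 1 of Appendix~\ref{app:glue}. So Lemma~\ref{lem:conv} applies with $\Phi_s=\psi_s^*$.

Since $\psi_s(A;a,b)\le\psi_s(A;1,1)$, we have $\Psi_s\le2\psi_s^*$. This gives~\eqref{eq:factor}.

For the pair~\eqref{eq:example} on $\{1,2,3\}$, the nontrivial threshold sets are $\{2,3\}$ and $\{3\}$. As $s\uparrow\infty$, $\Delta_s(p\|q)$ increases to $d(p\|q)$. By compactness and lower semicontinuity, the minima over $p$ converge as well. For $a,b>0$, a finite limit forces $p=1$ for the first set and $p=0$ for the second. Thus
\[
\sup_s\psi_s(\{2,3\};a,b)=ac,\qquad\sup_s\psi_s(\{3\};a,b)=bc .
\]
It follows that $\sup_s\psi_s^*=c$. Give the two sets the proportions $(1-\eta,\eta)$ and $(\eta,1-\eta)$, and let $\eta\downarrow0$. This shows that $\sup_s\Psi_s=2c$. These two suprema are the limits of $E^{(1)}(\lambda)$ and $E^*(\lambda)$ as $\lambda\downarrow0$. \hfill$\blacksquare$

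\section{Proof of Theorem~\ref{thm:learn}}\label{app:learn}

By symmetry, we analyze the stopping time under $\rmH_2$.

\subsection{Converse}

Assume $\E_2[\tau]<\infty$. Take $P,u,v$ from Lemma~\ref{lem:glue} with $s=0$. Compare the true law with the law under $\rmH_1$ for the pair $(P,P_2)$.

Whatever rule $\varphi$ is chosen, the conditional divergence of a test message is $d(P_2\varphi\|P\varphi)\le u$. That of a message from the first training sequence is at most $v$, and that of a message from the second is zero. By the chain rule, the transcripts up to round $\min\{\tau,m\}$ have divergence at most
\[
u\,\E_2[\tau]+v(\alpha\E_2[\tau]+1)\le I_2(\E_2[\tau]+1/\alpha).
\]
Consider the event that the scheme outputs $\rmH_2$ by round $m$. Its probability is at most $\delta$ under the second law. Under the true law, it tends to at least $1-\delta$ as $m\to\infty$. Data processing and the inequality $d(q\|p)\ge q\log(1/p)-\log2$ give~\eqref{eq:seqlb}.

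\subsection{Achievability}

Put $\Lambda=\log(1/\delta)$ and assume that $\Lambda$ is large. The scheme runs stages $j=1,2,\dots$ on fresh sensors. Each stage has two parts.

\emph{Exploration.} For $m_j=\lceil2^j\sqrt\Lambda\rceil$ rounds, the sensors of each sequence cycle through the rules $\{x\}$, $x\in\calX$. Project the empirical frequencies onto the simplex. This gives estimates $\hat P_1,\hat P_2$ of the training laws and $\hat P$ of the test law. Let $\hat\nu$ be the index of the training estimate nearest to $\hat P$. Compute a maximizer of~\eqref{eq:Psi} with $s=0$ and with $(\hat P_{3-\hat\nu},\hat P_{\hat\nu})$ in place of $(P_1,P_2)$. Call its value $\hat I$.

\emph{Verification.} Use this two-rule design for $t_j$ rounds, where
\[
t_1=\big\lceil\min\{\Lambda^2,\ (1+1/\log\Lambda)\Lambda/\hat I\}\big\rceil,\qquad t_j=\lceil2^j\Lambda\rceil\quad(j\ge2).
\]
Compute the statistic~\eqref{eq:stat} with $n=t_j$, from the test sequence and training sequence $3-\hat\nu$. Stop and output $\rmH_{\hat\nu}$ if
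\[
J>\Lambda+j\log2+4\log((1+\alpha)t_j+2).
\]

If $\rmH_{\hat\nu}$ is false, the two compared sequences have the same law. By~\eqref{eq:typeI}, applied conditionally on the past, stage $j$ gives a wrong output with probability at most $2^{-j}\delta$. So the scheme is $\delta$-correct.

Now fix $P_1\ne P_2$. The constants $c,C$ below do not depend on $\delta$ or $j$. The normalized statistic $J/t_j$ is a function of eight numbers, namely the counts of zeros and ones in the four groups, divided by $t_j$. The objective in~\eqref{eq:Psi} for $s=0$ is the same function of the corresponding expected proportions. This function is a signed sum of terms $z\log z$, so it is H\"older continuous of order $1/2$ on bounded sets.

Call stage $j$ \emph{typical} if two conditions hold. The exploration frequencies are within $m_j^{-1/4}$ of their means, and the verification counts are within $t_j^{3/4}$ of their conditional means. Since $\hat I\le(1+\alpha)\log2$, we have $t_j\ge c2^j\Lambda$. By Hoeffding's inequality, stage $j$ is atypical with conditional probability at most $C\exp(-c2^{j/2}\Lambda^{1/4})$.

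For large $\Lambda$, a typical stage has
\[
\hat\nu=2,\qquad|\hat I-I_2|\le C\Lambda^{-1/16},\qquad J/t_j\ge I_2-C\Lambda^{-1/16}.
\]
Because $1/\log\Lambda$ dominates $\Lambda^{-1/16}$, a typical first stage stops, and it has $t_1=(1+o(1))\Lambda/I_2$. A typical stage $j$ also stops whenever $j\ge j_0$, for a constant $j_0\ge2$. Consequently,
\[
\E_2[\tau]\le(1+o(1))\frac{\Lambda}{I_2}+C\Lambda^2e^{-c\Lambda^{1/4}}+C\sum_{j>j_0}2^j\Lambda\,e^{-c2^{(j-1)/2}\Lambda^{1/4}}=(1+o(1))\frac\Lambda{I_2}.
\]
When the first stage is typical, only its $O(\sqrt\Lambda)$ exploration sensors depart from the two chosen rules. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:thr}}\label{app:thr}

By~\eqref{eq:Delta}, $f(a,b,\lambda)$ is at least the inner minimum in~\eqref{eq:PsiL} minus $s\lambda$. This proves achievability. The choices $P=(P_1+P_2)/2$ and $P=P_0$ show that $\Psi_s^{(L)}$ satisfies~\eqref{eq:bound}. As in Appendix~\ref{app:two}, the supremum over $s$ is therefore attained when it is positive.

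For the converse, fix $s$. The minimax theorem applied to~\eqref{eq:PsiL} gives $u,v\ge0$ with $u+\alpha v=\Psi_s^{(L)}$ such that the compact set
\[
\mathcal C=\{P:\ \Delta_s(PW\|P_2W)\le u,\ \Delta_s(PW\|P_1W)\le v\text{ for all interval rules }W\}
\]
is nonempty. Let $P$ minimize $D(P\|P_1)+D(P\|P_2)$ over $\mathcal C$. By Lemma~\ref{lem:conv}, it suffices to show that $P$ satisfies the two inequalities for all $L$-level rules.

\emph{Both ratios $P/P_i$ are monotone.}
Take adjacent letters $j,j+1$ and put
\[
\theta_i=\big(P(j)+P(j+1)\big)\frac{P_i(j)}{P_i(j)+P_i(j+1)},\qquad i=1,2 .
\]
The order of the letters gives $\theta_2\le\theta_1$. Suppose that $P(j)\notin[\theta_2,\theta_1]$. Move mass between the two letters until $P(j)$ reaches the nearer endpoint, and call the result $P'$.

For each $i$, $P'(j)$ lies between $P(j)$ and $\theta_i$. So $P'=PV_i$ for the following channel $V_i$. With a suitable probability, it redraws a letter of $\{j,j+1\}$ from the conditional law of $P_i$ on that pair. Otherwise it changes nothing. Note that $P_iV_i=P_i$.

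Let $W$ be an interval rule. If it does not separate $j$ from $j+1$, then $V_i$ followed by $W$ is $W$. If it does, then $V_i$ followed by $W$ is a mixture of $W$ and the two interval rules obtained by shifting that boundary by one letter. By convexity, $P'\in\mathcal C$.

Both $D(\cdot\|P_1)$ and $D(\cdot\|P_2)$ strictly decrease from $P$ to $P'$, which is a contradiction. Hence $\theta_2\le P(j)\le\theta_1$ for all $j$. This says that $P/P_2$ is nonincreasing and $P/P_1$ is nondecreasing.

\emph{Interval rules are extremal} (as in~\cite{tsi93}).
Fix $i$. The pairs $(PW,P_iW)$, over all $L$-level rules, form a polytope. Each vertex is the unique maximizer of some linear function $\sum_z\big(c_z\,PW(z)+c_z'\,P_iW(z)\big)$.

That function is maximized by sending letter $j$ to the least $z$ that maximizes $c_zP(j)/P_i(j)+c_z'$. Since $P/P_i$ is monotone, this is an interval rule up to relabeling of the outputs. The convex function $\Delta_s$ attains its maximum over the polytope at a vertex. So the bounds for interval rules hold for all rules. \hfill$\blacksquare$

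\section{Proof of Theorem~\ref{thm:many}}\label{app:many}

We first solve a finite game and then realize it as a detection problem.

\subsection{A Game on Intervals}

Take letters $0,\dots,M$ and costs $0=x_0<x_1<\dots<x_M$ and $y_1>\dots>y_M>y_{M+1}=0$. Cut $g\in[M]$ lies between letters $g-1$ and $g$. A \emph{cut set} is a set $C\subseteq[M]$ with $|C|\le L-1$. It defines an interval rule $W_C$.

If the interval containing letter $j$ is $\{g,\dots,g'-1\}$, put $U_C(j)=x_g$ and $V_C(j)=y_{g'}$. For distributions $a,b$ on cut sets, define
\[
\operatorname{val}(a,b)=\min_j\sum_C\big(a_CU_C(j)+b_CV_C(j)\big).
\]

\begin{lemma}\label{lem:game}
For all $L\ge3$ and $k\ge2$, there are costs with $M=2k+L-3$ such that in every maximizer $(a,b)$ of $\operatorname{val}$, the support of $a$ contains at least $k$ cut sets.
\end{lemma}

\begin{proof}
We use induction on $L$. We also prove that some distribution $\pi$ on the letters, with $\pi(0)>0$, satisfies
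\begin{equation}\label{eq:dual}
\max_C\E_\pi U_C+\max_C\E_\pi V_C=\max_{a,b}\operatorname{val}(a,b).
\end{equation}

\emph{The costs for $L=3$.}
Call the cuts $1,\dots,k$ low and the cuts $k+1,\dots,2k$ high. Write $x_i'=x_{k+i}$ and $y_i'=y_{k+i}$. Fix $\frac34=f_1>\dots>f_k=\frac12$, and let $w_i=\frac14-\varepsilon i$ with $\varepsilon>0$ small.

Define $\pi$ by its tails $F_g=\pi\{g,\dots,M\}$, where $F_i=f_i$ and $F_{k+i}=w_i$ for $i\in[k]$. It has full support. For $C=\{g,g'\}$ with $g\le g'$,
\begin{equation}\label{eq:UV}
\E_\pi U_C=x_g(F_g-F_{g'})+x_{g'}F_{g'},\qquad\E_\pi V_C=y_g(1-F_g)+y_{g'}(F_g-F_{g'}).
\end{equation}
Let $\bar w_i=(w_i+w_{i+1})/2$. Let $z_i=(f_{i+1}+f_{i+2})/2$ for $i\le k-2$, and $z_{k-1}=f_k$. Define the costs by $x_1=2$, $y_1'=1$ and
\begin{align*}
x_{i+1}(f_{i+1}-\bar w_i)&=x_i(f_i-\bar w_i),& x_i(f_i-w_i)+x_i'w_i&=4,\\
y_{i+1}'(z_i-w_{i+1})&=y_i'(z_i-w_i),& y_i(1-f_i)+\max_jy_j'(f_i-w_j)&=\tfrac78 .
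\end{align*}
The equations on the left hold for $i<k$, and those on the right for $i\le k$. The left ones show that $x_i$ increases and $y_i'$ decreases strictly with $i$. As $\varepsilon\to0$,
\begin{equation}\label{eq:limits}
x_i\to\frac1{f_i-\frac14}\in[2,4],\qquad x_i'\to12,\qquad y_i\to1+\frac1{8(1-f_i)}\in\Big[\frac54,\frac32\Big],\qquad y_i'\to1 .
\end{equation}

\emph{The tight cut sets.}
The line $w\mapsto x_{i+1}(f_{i+1}-w)$ lies above the line $w\mapsto x_i(f_i-w)$ exactly when $w<\bar w_i$. So $x_i(f_i-w_j)$ is uniquely maximized over $i$ at $i=j$. By~\eqref{eq:UV}, $\E_\pi U_{\{i,k+j\}}\le4$, with equality only for $i=j$.

Similarly, $y_{j+1}'(z-w_{j+1})>y_j'(z-w_j)$ exactly when $z<z_j$. Hence $\E_\pi V_{\{i,k+j\}}\le\frac78$, with equality exactly for the cut sets
\begin{equation}\label{eq:tight}
\{1,k+1\},\qquad\{i+1,k+i\}\ \ (1\le i<k),\qquad\{k,2k\}.
\end{equation}
Every other cut set consists only of low cuts or only of high cuts. By~\eqref{eq:UV} and~\eqref{eq:limits}, it has $\E_\pi U_C\le3+o(1)$ and $\E_\pi V_C\le\frac34+o(1)$. So it is not tight for small $\varepsilon$.

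We check that the costs are monotone. The inequality $\E_\pi U_{\{j+1,k+j\}}<\E_\pi U_{\{j+1,k+j+1\}}$ reads
\[
(x_j'-x_{j+1})w_j<(x_{j+1}'-x_{j+1})w_{j+1},
\]
and it implies $x_j'<x_{j+1}'$. The remaining strict inequalities follow from~\eqref{eq:limits}.

\emph{Balancing.}
Give weight $a_i$ to $\{i,k+i\}$. Give weights $b_0,b_1,\dots,b_k$ to the sets in~\eqref{eq:tight}, in that order. The function $\sum_C(a_CU_C+b_CV_C)$ is constant if and only if, at each cut, the rise of the first part equals the fall of the second. These conditions are
\begin{align*}
a_1x_1&=b_0(y_1-y_1'),& a_1(x_1'-x_1)&=(b_0+b_1)y_1',\\
a_ix_i&=b_{i-1}(y_i-y_{i-1}'),& a_i(x_i'-x_i)&=b_iy_i'\qquad(1<i<k),\\
a_kx_k&=b_{k-1}(y_k-y_{k-1}')+b_k(y_k-y_k'),& a_k(x_k'-x_k)&=b_ky_k'.
\end{align*}
By~\eqref{eq:limits}, the first row gives $b_0=(4+o(1))a_1$ and $b_1=(6+o(1))a_1$. The middle rows successively determine $a_i$ and $b_i$ as positive multiples of $b_{i-1}$. The last row gives $b_k=(8+o(1))a_k$ and $(2+o(1))a_k=b_{k-1}(y_k-y_{k-1}')$.

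Fix $\varepsilon$ small. The solutions then form a line spanned by a strictly positive vector. Normalize this vector so that $\sum_ia_i=1$, and let $c=\sum_ib_i$. Multiply all costs $y$ by $c$ and divide all $b_i$ by $c$. This preserves the equations and the tight sets. The resulting pair of distributions has value $4+7c/8$.

For any $(a,b)$,
\[
\operatorname{val}(a,b)\le\sum_C(a_C\E_\pi U_C+b_C\E_\pi V_C)\le4+7c/8 .
\]
Since $\pi$ has full support, equality requires tight cut sets and a constant sum. So a maximizer solves the balance equations, and all $k$ weights $a_i$ are positive. This proves the case $L=3$, together with~\eqref{eq:dual}.

\emph{From $L$ to $L+1$.}
Let $u$ and $v$ be the two maxima on the left of~\eqref{eq:dual}, and let $\gamma=u+v$. Add a letter $*$ to the left of $0$. Give it $x$-cost zero, and add a large constant $K$ to all old $x$-costs. Give the new cut the $y$-cost $K+\gamma$. Put $\pi'=(\delta_*+\pi)/2$.

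A cut set that contains the new cut corresponds to an old cut set. For such sets, the maxima of $\E_{\pi'}U$ and $\E_{\pi'}V$ are $(K+u)/2$ and $(K+\gamma+v)/2$. Their sum is $K+\gamma$.

A cut set without the new cut has $\E_{\pi'}U\le(1-\pi(0))(K+x_M)/2$ and $\E_{\pi'}V\le y_1$, in terms of the old costs. For large $K$, both are strictly below the maxima above. So the new value is at most $K+\gamma$, and equality requires every cut set in use to contain the new cut.

For such designs, the value is the minimum of $K+\gamma$ and $K$ plus the old value. The new maximizers therefore correspond to the old ones, and~\eqref{eq:dual} holds with $\pi'$.
\end{proof}

\subsection{From the Game to Detection}

Apply Lemma~\ref{lem:game} with $k=r+1$, so that there are $M+1=2r+L$ letters. Let $\gamma$ be the maximum of $\operatorname{val}$. Let $\gamma'$ be its maximum when $a$ is supported on at most $r$ cut sets. By compactness, $\gamma'<\gamma$. For a large constant $B\ge L$, define
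\[
P_2(j)\propto e^{-Bx_j},\qquad P_1(j)\propto e^{-By_{j+1}/\alpha}.
\]
Both normalizing constants lie in $[1,M+1]$. The implied constants below depend only on the costs, $L$ and $\alpha$.

\emph{Many rules.}
The interval of $W_C$ that contains $j$ has $P_2$-probability at most $(M+1)e^{-BU_C(j)}$. So for every $P$,
\[
D(PW_C\|P_2W_C)\ge B\,\E_PU_C-O(1),\qquad\text{and likewise}\qquad\alpha D(PW_C\|P_1W_C)\ge B\,\E_PV_C-O(1).
\]
Let $(a,b)$ maximize $\operatorname{val}$. By compactness and lower semicontinuity,
\begin{equation}\label{eq:manylb}
\lim_{\lambda\downarrow0}f(a,b,\lambda)\ge\min_P\sum_C\big[a_CD(PW_C\|P_2W_C)+\alpha b_CD(PW_C\|P_1W_C)\big]\ge B\gamma-O(1).
\end{equation}

\emph{Few rules.}
Let $W$ be any $L$-level rule, possibly randomized. For each output $z$ that occurs, put $c(z)=-\log P_2W(z)$. Let $g(z)$ be the least letter $g$ with $Bx_g\ge c(z)-\log B$, and let $g(z)=M+1$ if there is none. Some output has $c(z)\le\log L$, and hence $g(z)=0$. So the values of $g(z)$ that lie in $[M]$ form a cut set $C$.

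Fix a letter $j$ and consider the terms of $D(W(\cdot|j)\|P_2W)$. If $g(z)\le j$, the log-ratio is at most $c(z)\le BU_C(j)+\log B$. If $g(z)>j$, then
\[
W(z|j)\le P_2W(z)/P_2(j)\le(M+1)/B,
\]
while the log-ratio is at most $-\log P_2(j)=O(B)$. Therefore, for all $j$,
\[
D(W(\cdot|j)\|P_2W)\le BU_C(j)+O(\log B).
\]
The mirror-image argument gives a cut set $C'$ with $\alpha D(W(\cdot|j)\|P_1W)\le BV_{C'}(j)+O(\log B)$ for all $j$.

Now take a design whose test sensors use at most $r$ rules. Let $a$ be the empirical distribution of $C$ over the test sensors. Let $b$ be that of $C'$ over the first training sequence. Then $\operatorname{val}(a,b)\le\gamma'$. Let $j$ be a letter attaining the minimum in $\operatorname{val}(a,b)$.

Take $\tilde P_1=\delta_j$ and $Q_i=S_i=W_i(\cdot|j)$. Then $D(Q\|S)=0$ and $D(Q\|R)\le n(B\gamma'+O(\log B))+o(n)$. Each $D(Q_i\|R_i)$ is bounded, because $P_1$ and $P_2$ have full support. By Lemma~\ref{lem:com}, such designs have exponent at most $B\gamma'+O(\log B)$, for every $\lambda>0$.

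Fix $B$ so large that this bound is strictly below the right side of~\eqref{eq:manylb}. The theorem follows for all sufficiently small $\lambda$. \hfill$\blacksquare$

\end{document}
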